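\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{cutthm}{Cut Point Theorem}
\newtheorem*{rigthm}{Rigidity Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\M{{\mathcal M}}
\def\HH{{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Cut Points and Rigidity for Similarity Pairs}
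\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the filled attractor of the maps $f:z\to sz-1$ and $g:z\to sz+1$, where $s$ is a non-real point in the boundary of the Barnsley--Harrington Mandelbrot set $\M$. Calegari--Walker gave a combinatorial criterion for $K$ to have cut points, conditional on a conjecture. We prove the criterion for every such $s$, including parameters at which the conjecture fails. It has a simple geometric form: $K$ is a closed disk if and only if at least one of the points $1/(1\pm s)$ lies in its interior.

We also interpret the slope $\lambda$ and the angle $\theta$ of the piecewise linear model for the dynamics on $\partial K$. The slope is $|s|^{-d}$, where $d$ is the Hausdorff dimension of $\partial K$; the linear coordinate is $d$-dimensional Hausdorff measure; and the pair $(\lambda,\theta)$ determines $s$.
\end{abstract}

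\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Each complex number $s$ with $0<|s|<1$ determines a {\em similarity pair}, the action on $\C$ of the free semigroup $\Gamma$ generated by $f:z\to sz-1$ and $g:z\to sz+1$. Its {\em attractor} $\Lambda=f\Lambda\cup g\Lambda$ is the set of all sums $\sum_{j\ge0}\pm s^j$. The parameters with connected attractor form the Mandelbrot set $\M$ of Barnsley--Harrington \cite{BH}; see \cite{Bousch1,Bousch2,Bandt,Solomyak,CKW,Espigule,Kewarth} for some of its theory. We write $\partial\M$ for the frontier of $\M$ in the open unit disk $\D$.

For $s\in\M$ let $K$ be the union of $\Lambda$ with its bounded complementary components. This is a locally connected continuum, and it is a closed disk unless it has cut points. Calegari--Walker \cite{CW} attached to each $s\in\partial\M$ a dynamical system on the circle, and proved two main theorems about it. One says that the system is conjugate to a piecewise linear map. The other says that, conditional on a conjecture, the system detects whether $K$ has cut points. In this paper we strengthen both theorems.

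\subsection{The circle and Conjecture A}\label{subsection:intro_circle}

The Riemann map of the exterior of $K$ extends to a surjection $u:S^1\to\partial K$. Put $D_f=u^{-1}(f\Lambda)$ and $D_g=u^{-1}(g\Lambda)$. For $s\in\partial\M$ these sets contain complementary closed half circles $J_f$ and $J_g$. The maps $f^{-1}$ and $g^{-1}$ lift through $u$ to the two branches of a map $H$ of the circle, taking $J_f$ and $J_g$ onto arcs $I_f$ and $I_g$. These arcs are {\em degenerate} if they fill the circle.

A {\em leaf} is an unordered pair of distinct points of $S^1$, drawn as a chord. Let $\ell=J_f\cap J_g$, and in the nondegenerate case let $\ell_f=\partial I_f$. One leaf {\em hides} another if it separates it from $\ell$, and two leaves {\em interact} if they cross or one hides the other. After replacing $s$ by $-s$ if necessary, $\ell_f$ has an endpoint in $J_g$. By \cite{CW}, Theorem~4.21, there is a shortest word $w$, possibly empty, for which $w\ell$ interacts with $\ell_f$. Its letters alternate, and $w\ell$ either hides $\ell_f$ or crosses it. In the first case $K$ has cut points. In the second case $K$ is shown there to be a disk {\em provided} that $s$ satisfies Conjecture~A of \cite{CW}, which asserts that $D_f=J_f$ for non-real $s\in\partial\M$.

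\subsection{Statement of Main Theorems}

Our first theorem removes this proviso. A fuller statement is Theorem~\ref{theorem:cut_points}.

\begin{cutthm}
Let $s\in\partial\M$ be non-real. The following are equivalent:
\begin{enumerate}
\item $K$ has a cut point;
\item $I_f$ is degenerate, or $w\ell$ hides $\ell_f$; and
\item both $1/(1+s)$ and $1/(1-s)$ lie on $\partial K$.
\end{enumerate}
If they hold, one of the two points in {\rm(3)} is a cut point. If they fail, that is, if $w\ell$ crosses $\ell_f$, then $K$ is a closed disk.
\end{cutthm}

The range of parameters is optimal, since the equivalence of (1) and (2) fails for some real $s\in\partial\M$ (Example~\ref{example:real}). Nor could the theorem have been obtained by proving Conjecture~A. The part of the conjecture which says that $J_f$ is uniquely determined is true (Proposition~\ref{proposition:unique}), but the equality $D_f=J_f$ fails for infinitely many non-real $s\in\partial\M$ (Proposition~\ref{proposition:counterexample}).

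Here is the main idea. Call a cut point {\em dynamical} if two of its preimages in $S^1$ have a common itinerary under $H$. Conjecture~A is used in \cite{CW} to show that there are no other cut points. We allow others, and show that the orbit of such a point must split into two, one of which is the orbit of a cut point with fewer expansions $\sum\pm s^j$. A recent theorem of Kewarth \cite{Kewarth} implies that the number of expansions is finite. So the process stops, and {\em every} cut point is the image of a dynamical one under an element of $\Gamma$ (Proposition~\ref{proposition:all_cut_points}). We do not prove that every cut point is itself dynamical; see Question~\ref{question:dynamical}.

\medskip

The Linearization Theorem of \cite{CW} conjugates $H$ to a map with constant slope $\lambda$ and external angle $\theta$. There the conjugacy comes from kneading theory, and the two numbers are related to $s$ by inequalities, such as $\lambda\ge|s|^{-1}$. Our second theorem identifies the slope and the conjugacy, and shows that the linear model loses no information. It combines Theorems~\ref{theorem:measure} and~\ref{theorem:rigidity}.

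\begin{rigthm}
Let $s\in\partial\M$ be non-real, and let $d$ be the Hausdorff dimension of $\partial K$. Then
\begin{enumerate}
\item $\lambda=|s|^{-d}$ and $0<\HH^d(\partial K)<\infty$;
\item the linear coordinate is proportional to the Hausdorff measure $\HH^d$ swept out by $u$; and
\item no other non-real point of $\partial\M$ has the same pair $(\lambda,\theta)$.
\end{enumerate}
\end{rigthm}

Thus $(\lambda,\theta)$ is a faithful coordinate on $\partial\M-\R$. This is an analog of combinatorial rigidity for quadratic polynomials.

\section{Definitions}

We allow the empty word in $\Gamma$, and we identify a sequence $b=(b_0,b_1,\dots)$ with the power series $b(z)=\sum b_jz^j$.

\begin{definition}[Address]
An {\em address} of $p\in\C$ is a sequence $\epsilon$ of signs $\pm1$ with $\epsilon(s)=p$. The {\em multiplicity} $m(p)$ is the number of addresses of $p$.
\end{definition}

Thus $m(p)>0$ exactly when $p\in\Lambda$. Changing all signs, and sorting addresses by their first sign, we get
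\begin{equation}\label{equation:multiplicity}
m(-p)=m(p)\quad\text{and}\quad m(p)=m(f^{-1}p)+m(g^{-1}p).
\end{equation}

We use the following standard facts \cite{BH,Bousch1,Bousch2}. The attractor varies continuously with $s$ in the Hausdorff topology. It is connected if and only if $f\Lambda$ meets $g\Lambda$; equivalently, if and only if $s$ is a zero of a power series with coefficients in $\{0,\pm1\}$ and constant term $1$. In that case it is locally connected. Every $s\in\partial\M$ lies in $\M$ and satisfies $|s|\le1/\sqrt2$.

\subsection{Separation}

The next theorem is due to Kewarth \cite{Kewarth}, Theorem~4.4. It amounts to the open set condition, which Bandt--Rao \cite{BR} had proved when $f\Lambda\cap g\Lambda$ is finite.

\begin{theorem}[Separation]\label{theorem:separation}
If $s\in\partial\M$ is non-real, there is $c>0$ such that $|w(0)-w'(0)|\ge c|s|^n$ for all $n$ and all distinct words $w,w'$ of length $n$.
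\end{theorem}

To keep the paper self-contained we give a proof in Appendix~\ref{section:appendix}.

\begin{corollary}[Bounded overlap]\label{corollary:overlap}
For such $s$ there is a constant $C$ so that every disk of radius $|s|^n$ meets $w\Lambda$ for at most $C$ words $w$ of length $n$. In particular $m\le C$ everywhere.
\end{corollary}
\begin{proof}
The corresponding points $w(0)$ are $c|s|^n$-separated and lie in a disk of radius $O(|s|^n)$. For the second claim, note that finitely many distinct addresses have distinct prefixes of length $n$ once $n$ is large.
\end{proof}

\section{Dynamics on the boundary}\label{section:boundary}

From here to the end of \S~\ref{section:linear}, the parameter $s$ is a non-real point of $\partial\M$ unless we say otherwise.

\subsection{Uniformization}

Write $S^1=\R/2\pi\Z$, let $\iota$ be rotation by $\pi$, and let $R_x$ be the external ray of $K$ that lands at $u(x)$. We have $u\iota=-u$, $\partial K\subset\Lambda$ and $fK\cup gK\subset K$.

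The following facts are classical; see \cite{Pommerenke}, Chapter~2. The map $u$ is not constant on any arc. A point $p$ is a cut point of $K$ if and only if $u^{-1}(p)$ has at least two elements, and then $p$ also disconnects $\partial K$. If there is no such point, $K$ is a closed Jordan disk.

We take the construction of the dynamics from \cite{CW}, \S\S~3.3--3.5. It does not depend on Conjecture~A.

\begin{proposition}[Calegari--Walker]\label{proposition:CW}
There are closed half circles $J_g\subset D_g$ and $J_f=\iota J_g\subset D_f$. For $x\in D_g$ the curve $g^{-1}R_x$ determines a prime end of $\C-K$, denoted $g^{-1}x\in S^1$, and $u(g^{-1}x)=g^{-1}u(x)$. For any choice of $J_g$ the map $g^{-1}$ is continuous on $J_g$, and on $\inte J_g$ it is an orientation-preserving embedding which strictly increases the length of every arc. The same holds for $f^{-1}=\iota g^{-1}\iota$ on $J_f$.
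\end{proposition}

\begin{definition}[Hidden arc]
The {\em hidden arc} is $Y:=S^1-g^{-1}(\inte J_g)$.
\end{definition}

In the degenerate case $Y$ is a point. Otherwise it is a closed arc of length less than $\pi$, with $\partial Y=g^{-1}\ell=\iota\ell_f$.

\subsection{Trajectories}

The map $H$ equals $f^{-1}$ on $J_f$ and $g^{-1}$ on $J_g$; at the two points of $\ell$ either branch may be used. An {\em orbit} of $x$ is a sequence $x=x_0,x_1,\dots$ obtained by applying branches of $H$. The corresponding {\em trajectory} records $-1$ for each use of $f^{-1}$ and $+1$ for each use of $g^{-1}$. A trajectory $\epsilon$ of $x$ is an address of $u(x)$, since $u(x_j)=\epsilon_j+su(x_{j+1})$.

\begin{lemma}[Arcs are cut]\label{lemma:expansion}
For every open arc $I$ there is $n\ge0$ such that $H^n$ maps $I$ homeomorphically onto an open arc that meets $\ell$.
\end{lemma}
\begin{proof}
If $I$ misses $\ell$, then $H$ is a homeomorphism on $I$ and $\diam u(HI)=|s|^{-1}\diam u(I)>0$. This cannot go on forever, because $K$ is bounded.
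\end{proof}

\begin{lemma}[Few visits]\label{lemma:visits}
An orbit visits $D_f\cap D_g$ at most $C$ times, and it visits $\ell$ at most once.
\end{lemma}
\begin{proof}
By \eqref{equation:multiplicity} we have $m(u(x_{j+1}))\le m(u(x_j))\le C$, and the first inequality is strict when $x_j\in D_f\cap D_g$. The two points of $\ell$ lie in $D_f\cap D_g$, and $m\circ u$ has the same value at both.
\end{proof}

\begin{proposition}[Partition is unique]\label{proposition:unique}
The set $D_g$ contains exactly one closed half circle.
\end{proposition}
\begin{proof}
Otherwise $D_g$ contains an arc longer than $\pi$, and we may choose $J_g$ in its interior. Then $\ell$ lies in the interior $O$ of $D_f\cap D_g$. By Lemma~\ref{lemma:expansion}, every open arc has a subarc which some iterate of $H$ maps homeomorphically into $O-\ell$. Apply $H$ once more, and repeat the argument with the resulting arc. This produces orbits with arbitrarily many visits to $O$, contrary to Lemma~\ref{lemma:visits}.
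\end{proof}

\section{Cut leaves and cut points}

\subsection{Splitting a cut leaf}

\begin{definition}[Cut leaf]
A leaf $\{x,y\}$ is a {\em cut leaf over $p$} if $u(x)=u(y)=p$. It is a {\em dynamical cut leaf} if $x$ and $y$ have a trajectory in common.
\end{definition}

Since trajectories are addresses, a dynamical cut leaf is a cut leaf. Let $Z$ be the set of points over which there is a dynamical cut leaf.

\begin{lemma}[Splitting]\label{lemma:splitting}
Suppose some cut leaf over $p$ is not dynamical. Then $p=v(p')$ for a word $v$ and a point $p'$ with $m(p')<m(p)$, over which there is a cut leaf with exactly one endpoint in $Y$.
\end{lemma}
\begin{proof}
Apply a common branch of $H$ to the two endpoints for as long as this is possible. Since they have no common trajectory, we stop at a pair $x\in\inte J_g$, $y\in\inte J_f$. The point $q:=u(x)=u(y)$ lies in $f\Lambda\cap g\Lambda$, and $p=v'(q)$ for some word $v'$. Put $p'=g^{-1}q$ and $v=v'g$. Since $f^{-1}q\in\Lambda$ and $m$ is finite, \eqref{equation:multiplicity} gives $m(p')<m(q)\le m(p)$.

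Both $x$ and $y$ belong to $D_g$, so the prime ends $g^{-1}x$ and $g^{-1}y$ are defined and lie over $p'$. The first is not in $Y$, by the definition of $Y$. The curves $g^{-1}R_z$, for $z\in D_g$, are pairwise disjoint in $\C-K$ and have the same cyclic order at infinity as the rays $R_z$. Hence $g^{-1}:D_g\to S^1$ weakly preserves cyclic order. As $y\notin J_g$, the point $g^{-1}y$ does not lie in the interior of the image of any compact subarc of $\inte J_g$. Therefore $g^{-1}y\in Y$.
\end{proof}

\begin{proposition}[All cut points]\label{proposition:all_cut_points}
We have
$$Z\ \subset\ \{\text{cut points of }K\}\ \subset\ \bigcup_{v\in\Gamma}vZ.$$
If no dynamical cut leaf has exactly one endpoint in $Y$, then every cut leaf is dynamical.
\end{proposition}
\begin{proof}
The second inclusion follows from Lemma~\ref{lemma:splitting} by induction on $m(p)$. If there are non-dynamical cut leaves, apply the lemma to one for which $m(p)$ is least. The leaf it produces must be dynamical, and has exactly one endpoint in $Y$.
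\end{proof}

In particular the set of cut points has the same Hausdorff dimension as $Z$, and it is empty, or countable, exactly when $Z$ is. Dynamical cut leaves are described by infinite walks in a directed graph in \cite{CW}, Theorem~6.14. Up to the action of $\Gamma$, these walks therefore account for all cut points, with no appeal to Conjecture~A.

\subsection{The folded map}

It is convenient to fold the dynamics by $\iota$, as Bandt \cite{Bandt} did for dendrites. Define $Q=g^{-1}$ on $J_g$ and $Q=g^{-1}\iota$ on $J_f$. Orbits of $Q$ agree with orbits of $H$ term by term up to $\iota$, and $Q$ maps each open half circle homeomorphically onto $S^1-Y$. Let
$$\phi:S^1-Y\to\inte J_f$$
be the inverse of the branch on $J_f$. It covers the similarity $z\to-sz-1$, whose fixed point is
$$\alpha:=-1/(1+s).$$
This point will play the role of the dividing fixed point of a quadratic polynomial.

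Since $f^{-1}\alpha=-\alpha$, equation \eqref{equation:multiplicity} gives $m(g^{-1}\alpha)=0$, that is, $\alpha\notin g\Lambda$. Hence $u^{-1}(\alpha)$ is a $Q$-invariant subset of $\inte J_f$. Conversely, if the branch of $Q$ on $J_f$ can be applied to $x$ forever, then $u(x)=\alpha$.

Replacing $s$ by $-s$ does not change $K$, $f\Lambda$ or $g\Lambda$, and it replaces $H$ by $\iota H$ and $Y$ by $\iota Y$. The endpoints of $Y$ avoid $\ell$ by Lemma~\ref{lemma:visits}. So after this replacement, if necessary, we have $Y\not\subset J_g$. We then call $s$ {\em normalized}; this is the convention of \S~\ref{subsection:intro_circle}, and we adopt it for the rest of the section.

There is a least $n\ge0$ with $Q^nY\not\subset J_f$. For otherwise $u(Y)=\{\alpha\}$, and both points of $\ell$ lie over $g(\alpha)\ne0$, which contradicts $u\iota=-u$. By Lemma~\ref{lemma:visits} the endpoints of $Y,QY,\dots,Q^nY$ avoid $\ell$.

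\begin{definition}[Escape]
This $n$ is the {\em escape time}. We say that $Y$ {\em escapes whole} if $Q^nY\subset J_g$; in that case $n\ge1$.
\end{definition}

Put $A_0=\inte J_g$ and $A_{j+1}=\phi A_j$ for $j<n$. Inductively, $A_j$ is the set of points that stay in $\inte J_f$ for $j$ steps and then land in $\inte J_g$. It misses $Y$ for $j<n$, so $A_0,\dots,A_n$ are well-defined disjoint open arcs. The last one meets $Y$, and contains $Y$ exactly when $Y$ escapes whole.

Suppose $Y$ is not a point. Because $\phi=f\iota=\iota g$ and $\iota\ell=\ell$, the leaf $\iota\partial A_j$ is the image of $\ell$ under the alternating word $gfg\cdots$ of length $j$. It interacts with $\ell_f=\iota\partial Y$ exactly when $A_j$ meets $Y$. Thus the word $w$ of \S~\ref{subsection:intro_circle} has length $n$, and {\em $w\ell$ hides $\ell_f$ if and only if $Y$ escapes whole}.

The next two lemmas refine the unconditional part of \cite{CW}, Theorem~4.21. We prove them directly, in order to locate a cut point.

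\begin{lemma}[Leaves force escape]\label{lemma:escape}
If there is a dynamical cut leaf, then $Y$ escapes whole.
\end{lemma}
\begin{proof}
This is clear if $Y$ is a point. Otherwise $Q$ is injective on each closed half circle. A dynamical cut leaf gives leaves $\mu_0,\mu_1,\dots$, where $\mu_j$ lies in a half circle and $\mu_{j+1}$ is its image under the corresponding branch of $Q$. Let $V_j$ be the closed arc spanned by $\mu_j$ in that half circle. Either $V_{j+1}=QV_j$, or $V_{j+1}$ is the other arc with the same endpoints, and then it contains $Y$. The second alternative occurs infinitely often, by Lemma~\ref{lemma:expansion}. Since $s$ is normalized, $Y\subset J_f$. We may assume that $V_0\supset Y$.

Suppose first that some $V_k$ lies in $J_g$. Take the least such $k$, and the greatest $j<k$ with $V_j\supset Y$. Then $Q^iY\subset V_{j+i}$ for $0\le i\le k-j$, so $Y$ escapes whole.

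Now suppose that every $V_j$ lies in $J_f$. Let $P$ be the set of subsequential limits of the endpoints of the $\mu_j$. It is compact, $QP=P$, and $u(P)=\{\alpha\}$. Hence $P\subset\inte J_f-Y$. Moreover $P$ has points on both sides of $Y$ in $J_f$, because $V_j\supset Y$ infinitely often.

Call the components of $S^1-P$ {\em gaps}. Let $[p,p']$ be the smallest subarc of $J_f$ containing $P$; its complement is the gap $W_0$ that contains $J_g$. The map $Q$ is a homeomorphism on $[p,p']$ and carries $P$ onto $P$. So it takes every gap other than $W_0$ onto a gap, and $W:=S^1-Q[p,p']$ is the gap containing $Y$. We have $W\ne W_0$, and by Lemma~\ref{lemma:expansion} there is a least $k\ge1$ with $Q^kW=W_0$.

The set $W_0-J_g$ consists of two arcs, adjacent to $p$ and $p'$, and $Q$ maps it onto $W-Y$. Therefore $Q^{k+1}$ maps these two arcs onto the two arcs of $W_0-Q^kY$. As orientation is preserved, the arc adjacent to $p$ goes to the arc adjacent to $p$, and likewise for $p'$. As length increases, each arc is contained in its image. Hence $Q^kY\subset J_g$, while the earlier images of $Y$ lie in $J_f$.
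\end{proof}

\begin{lemma}[Rays at $\alpha$]\label{lemma:alpha}
If $Y$ escapes whole at time $n$, then $u^{-1}(\alpha)$ has exactly $n+1$ elements.
\end{lemma}
\begin{proof}
The set $T=S^1-(A_0\cup\dots\cup A_n)$ is a compact subset of $J_f$ with $n+1$ components. It misses $Y\subset A_n$, so $\phi$ is continuous on $T$, and $\phi T\subset T$. Inside the arc $S^1-A_n$ the components of $T$ are separated by $A_0,\dots,A_{n-1}$, so inside $J_f$ their images are separated by $A_1,\dots,A_n$. Thus $\phi$ permutes the components, and the nested intersection $\bigcap_k\phi^kT$ meets each of them. This gives $n+1$ points over $\alpha$.

Conversely, every point over $\alpha$ lies in $T$. Suppose two of them bound an arc $V\subset T$. The arc $QV$ misses $A_0,\dots,A_{n-1}$ and $Y$. Its endpoints lie in $T$, and it cannot contain $A_n\supset Y$, so it misses $A_n$ too. By induction all images of $V$ lie in $T$, contrary to Lemma~\ref{lemma:expansion}.
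\end{proof}

\subsection{The criterion}

\begin{theorem}[Cut points]\label{theorem:cut_points}
Let $s\in\partial\M$ be non-real and normalized, with escape time $n$. The following are equivalent:
\begin{enumerate}
\item $K$ has a cut point;
\item there is a dynamical cut leaf;
\item $Y$ escapes whole; that is, $I_f$ is degenerate or $w\ell$ hides $\ell_f$;
\item $\alpha=-1/(1+s)$ is a cut point of $K$; and
\item both $1/(1+s)$ and $1/(1-s)$ lie on $\partial K$.
\end{enumerate}
If they hold, exactly $n+1$ external rays land at $\alpha$. If they fail, $K$ is a closed disk and $\Lambda$ has no cut point.
\end{theorem}
\begin{proof}
Proposition~\ref{proposition:all_cut_points} and Lemmas~\ref{lemma:escape} and~\ref{lemma:alpha} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ and the number of rays. Evidently (4) implies (1).

Suppose (1)--(4) hold. Then $1/(1+s)=-\alpha\in\partial K$. Since $Y$ misses $J_g$, the inverse of $g^{-1}$ maps $J_g$ continuously into itself. It has a fixed point, which lies over the fixed point $1/(1-s)$ of $g$. This proves (5).

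Suppose (5) holds, and choose $x$ over $\alpha$. Then $x\in\inte J_f$, and $Qx$ also lies over $\alpha$. If $Qx=x$, each component of $\inte J_f-\{x\}$ is mapped onto a longer arc on the same side of $x$. Then $\inte J_f\subset S^1-Y$, contrary to the normalization. So $Qx\ne x$, which proves (4).

Finally, if (1) fails then $\partial K$ is a Jordan curve. Each of the Jordan curves $v\partial K\subset\Lambda$ shares an arc with $vf\partial K$ and an arc with $vg\partial K$. Their union is therefore connected after the removal of any point, and it is dense in $\Lambda$. So $\Lambda$ has no cut point.
\end{proof}

\begin{example}[Real parameters]\label{example:real}
Let $s=0.63$. This point of $\M$ is not a limit of non-real points of $\M$, since a power series with coefficients $0,\pm1$ and constant term $1$ has no double zero in $(0,2/3)$ by \cite{SS}. So $s\in\partial\M$. Here $K$ is an interval, and $fK\cap gK=[-c,c]$ with $c=(2s-1)/(1-s)>1/(1+s)$.

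The half circle $J_f$ is not unique, and for the canonical choice of \cite{CW} the leaf $\ell$ lies over $\{\pm c\}$. Then every cut leaf over $(-c,c)$ crosses $\ell$. On $[c,1/(1-s))$ we have $|g^{-1}z|<z$, and symmetrically for $f^{-1}$, so every cut leaf is eventually carried to one over $(-c,c)$. Thus $K$ has cut points but there is no dynamical cut leaf, and $w\ell$ crosses $\ell_f$ by \cite{CW}, Theorem~4.21.
\end{example}

\begin{question}\label{question:dynamical}
Is every cut point of $K$ in $Z$, for every non-real $s\in\partial\M$?
\end{question}

\section{Linearization and rigidity}\label{section:linear}

\subsection{The linear model}

We now use the Linearization Theorem, which has played no part so far. By the symmetry $s\to-s$ it holds whether or not $s$ is normalized.

\begin{theorem}[\cite{CW}, Theorem~5.2]\label{theorem:linearization}
There are unique $\lambda\in[|s|^{-1},2]$ and $\theta\in S^1$ for which some orientation-preserving homeomorphism $\sigma$ of $S^1$ commutes with $\iota$, takes $J_g$ to $[-\pi/2,\pi/2]$, and conjugates $H$ to the map $E$ with branches
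$$x\to\lambda x+\theta\ \text{ on }[-\tfrac\pi2,\tfrac\pi2],\qquad x\to\lambda(x-\pi)+\theta+\pi\ \text{ on }[\tfrac\pi2,\tfrac{3\pi}2].$$
\end{theorem}

In this section we work in the linear coordinate. Thus $\ell=\{\pm\pi/2\}$, we write $|A|$ for Lebesgue measure, and $U:=u\sigma^{-1}$. If $\epsilon$ is a trajectory of $x$ under $E$, then
\begin{equation}\label{equation:U}
U(x)=\epsilon(s).
\end{equation}

\subsection{Hausdorff measure}

For an arc $I$, let $L_n(I)$ be the number of pieces into which $I$ is cut by the finite set $\bigcup_{j<n}E^{-j}\ell$. These pieces are its {\em laps} of order $n$. The lap count and the ergodicity argument below are standard for piecewise expanding maps; compare \cite{LY}.

\begin{lemma}[Counting laps]\label{lemma:laps}
There are $k$ and $C_1$ such that for every arc $I$,
$$\limsup_{j\to\infty}\lambda^{-jk}L_{jk}(I)\le C_1|I|.$$
\end{lemma}
\begin{proof}
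Choose $k$ with $\lambda^k>2$, and let $\eta$ be the least length of a lap of $S^1$ of order $k$. Any arc $I'$ has $L_k(I')\le2+|I'|/\eta$. The images under $E^n$ of the laps of $I$ of order $n$ have total length $\lambda^n|I|$. Hence $L_{n+k}(I)\le2L_n(I)+\lambda^n|I|/\eta$, and the lemma follows by iteration.
\end{proof}

\begin{theorem}[Slope and dimension]\label{theorem:measure}
Define $d$ by $\lambda=|s|^{-d}$. There is a constant $0<\kappa<\infty$ such that for every arc $I$,
$$\int_{\partial K}\#\bigl(I\cap U^{-1}(z)\bigr)\,d\HH^d(z)=\kappa|I|.$$
Moreover $0<\HH^d(\partial K)<\infty$, so $d$ is the Hausdorff dimension of $\partial K$.
\end{theorem}
\begin{proof}
The points having a trajectory with a given prefix of length $n$ form a set of measure at most $2\pi\lambda^{-n}=2\pi|s|^{nd}$. By \eqref{equation:U} and Corollary~\ref{corollary:overlap}, the preimage under $U$ of a disk of radius $|s|^n$ is covered by $C$ such sets. The mass distribution principle gives $\HH^d(UI)\ge c_1|I|$, with $c_1>0$ independent of $I$.

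On the other hand, $U$ maps a lap of order $n$ to a set of diameter at most $|s|^n\diam\Lambda$. So Lemma~\ref{lemma:laps} gives $\HH^d(UI)\le C_2|I|$. This proves the last assertion.

Let $\nu(I)$ be the integral in the statement. By monotone convergence it is the limit of $\sum_i\HH^d(UI_i)$ over successive dyadic partitions $\{I_i\}$ of $I$. Thus $\nu$ is a measure with a density $\rho$ satisfying $c_1\le\rho\le C_2$. It is invariant under $\iota$, and each branch of $E$ multiplies it by $|s|^{-d}=\lambda$. The same is true of Lebesgue measure, so $\rho\circ E=\rho\circ\iota=\rho$ almost everywhere.

If $\rho$ is not constant, the circle splits into two sets of positive measure, each invariant under $E$ and $\iota$ up to null sets. Let $A$ be either of them. By Lemma~\ref{lemma:laps} there is $\delta>0$ such that, for all large multiples $n$ of $k$, the laps of $S^1$ of order $n$ that are shorter than $\delta\lambda^{-n}$ have total length at most $|A|/2$. Hence some density point of $A$ lies, for infinitely many $n$, in a lap of order $n$ with length between $\delta\lambda^{-n}$ and $2\pi\lambda^{-n}$. The map $E^n$ is affine on this lap. Applying it and passing to a limit, we find an arc in which $A$ has full measure. By Lemma~\ref{lemma:expansion} and symmetry, $A$ has full measure in a neighborhood of $\ell$. This cannot hold for both sets.
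\end{proof}

\subsection{Recovering the parameter}

The point $\pi/2$ has exactly two trajectories under $E$, by Lemma~\ref{lemma:visits}. Call them $\epsilon^+$ and $\epsilon^-$ according to their first sign, and define the {\em kneading series}
$$b_{\lambda,\theta}:=(\epsilon^+-\epsilon^-)/2.$$
It depends only on $(\lambda,\theta)$, it has coefficients in $\{0,\pm1\}$ and constant term $1$, and it vanishes at $s$ by \eqref{equation:U}. When $f\Lambda\cap g\Lambda$ is a point, this relation between kneading data and power series appears in \cite{ERS}, \S~5.

The next estimate is of a familiar kind; see \cite{BBBP}.

\begin{lemma}[Three zeros]\label{lemma:zeros}
A power series $b$ with constant term $1$ and coefficients in $[-1,1]$ has at most three zeros in $|z|\le1/\sqrt2$.
\end{lemma}
\begin{proof}
Let $r^2=4/5$. By Jensen's formula and Parseval's identity, the product of $r/|z_i|$ over the zeros $z_i$ of $b$ in $|z|<r$ is at most $(\sum_jr^{2j})^{1/2}=\sqrt5$. Four zeros in $|z|\le1/\sqrt2$ would make it at least $(2r^2)^2=64/25>\sqrt5$.
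\end{proof}

\begin{lemma}[Not an arc]\label{lemma:not_arc}
The attractor $\Lambda$ is not an arc.
\end{lemma}
\begin{proof}
Suppose it is. The symmetry $z\to-z$ exchanges its endpoints $\pm e$, and we may assume $e\in g\Lambda$. The set $f\Lambda\cap g\Lambda$ is nonempty, connected and symmetric, so it contains $0$. Thus $g\Lambda$ contains the subarc from $0$ to $e$, whose preimage under $u$ is a closed half circle. If $f\Lambda\cap g\Lambda\ne\{0\}$, then $D_g$ contains a neighborhood of this half circle, contrary to Proposition~\ref{proposition:unique}. So the endpoints $1\pm se$ of $g\Lambda$ are $0$ and $e$. This forces $e=2$ and $s=\pm1/2$, whereas $s$ is not real.
\end{proof}

\begin{theorem}[Rigidity]\label{theorem:rigidity}
The map $s\to(\lambda,\theta)$ is injective on $\partial\M-\R$. The points $s$ and $\bar s$ are the only non-real zeros of $b_{\lambda,\theta}$ in $|z|\le1/\sqrt2$.
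\end{theorem}
\begin{proof}
Non-real zeros come in conjugate pairs, so Lemma~\ref{lemma:zeros} gives the second statement. It remains to show that $s$ and $\bar s$ have different pairs $(\lambda,\theta)$.

Suppose not, and use primes for the objects attached to $\bar s$. Equation \eqref{equation:U} gives $U'=\overline U$. Since $K'$ is the mirror image of $K$, we also have $u'(x)=\overline{u(x_0-x)}$ for some constant $x_0$. Hence $u\tau=u$, where
$$\tau(x)=x_0-\sigma'^{-1}\sigma(x).$$
This homeomorphism reverses orientation, so it has exactly two fixed points. For every other $x$ the pair $\{x,\tau x\}$ is a cut leaf. Thus all but at most two points of the continuum $\partial K$ disconnect it, and $\partial K$ is an arc (\cite{Nadler}, Theorem~6.17). But then $\Lambda=K=\partial K$, contrary to Lemma~\ref{lemma:not_arc}.
\end{proof}

\section{Conjecture A}

We show that Theorem~\ref{theorem:cut_points} covers parameters to which the conditional theorem of \cite{CW} does not apply. The method is Bandt's algorithm \cite{Bandt}, together with a perturbation of the kind used by Solomyak \cite{Solomyak} and Bandt--Hung \cite{BHung}.

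Let $s_*\approx0.63601+0.10692i$ be the root of $1-2z+2z^4$ given by $1/s_*=(1-i+\sqrt{4+2i})/2$. Define
$$B_n(z)=1-z-z^2-z^3+(z^4+\dots+z^{n-1})+\frac{z^n}{1-z^2}.$$
These series converge to $(1-2z+2z^4)/(1-z)$ on $\D$, so they have zeros $s_n\to s_*$.

\begin{proposition}[Extra contacts]\label{proposition:counterexample}
For all large $n$ the $s_n$ are distinct non-real points of $\partial\M$ at which $D_f\ne J_f$.
\end{proposition}

\subsection{Forced digits}

Put $t=1/s$, $\beta=1/(1-s)$ and $q=1/(1-s^2)$, so that $\beta-sq=q$. Let $X$ be the set of values at $s$ of power series with coefficients in $\{0,\pm1\}$. The {\em successors} of $z$ are the points $t(z-j)$ for $j\in\{0,\pm1\}$. A point is in $X$ if and only if one of its successors is, and $s\in\M$ if and only if $-t\in X$. We say that the digit $j$ is {\em forced} at $z$ if the other two successors are not in $X$.

Let $z_1=-t$, and let $z_{k+1}=t(z_k+1)$ for $k=1,2,3$.

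\begin{lemma}[Forced digits]\label{lemma:forced}
For all $s$ near $s_*$ and all $\zeta\in\{0\}\cup\{3s^{2k}:k\ge0\}$:
\begin{enumerate}
\item the digit $-1$ is forced at $z_1,z_2,z_3$;
\item the digit $1$ is forced at $\beta-s^kq$ for every $k\ge2$;
\item the digit $1$ is forced at $q+s^4\zeta$, with successor $sq+s^3\zeta$;
\item the digit $0$ is forced at $sq+s^3\zeta$, with successor $q+s^2\zeta$; and
\item $q+3s^2\notin X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Include the limit $k=\infty$ in (2). Each claim then says that two compact sets, both continuous in $s$, are disjoint. So it is enough to treat $s=s_*$. To three decimal places,
\begin{gather*}
t=1.529-0.257i,\qquad s^2=0.393+0.136i,\qquad s^3=0.235+0.129i,\\
\beta=2.529+0.743i,\qquad q=1.569+0.352i,\qquad sq=0.960+0.391i.
\end{gather*}
Also $s^4=s-1/2$, $|s|<0.645$ and $9.5^\circ<\arg s<9.6^\circ$. Thus $\re s^k\ge0$ for $k\le9$ and $\im s^k\ge0$ for $k\le18$. Comparing $\sum|\re s^k|$ and $\sum|\im s^k|$ with $\beta$ gives
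$$X\subset\{|\re z|<2.7,\ |\im z|<0.75\}.$$
Likewise $\re(3s^k)>-0.04$ and $-0.01<\im(3s^k)<0.41$ for every $k\ge0$.

For (1), we have $z_2=-0.743+0.529i$, $z_3=0.529+0.743i$ and $z_4=\beta$. The other successors are obtained by subtracting $t$ or $2t$, and have imaginary part greater than $0.78$.

For (2), the other successors are obtained by adding $t$ or $2t$ to $\beta-s^{k-1}q$, and have real part greater than $3$.

For (3), the other successors are obtained by adding $t$ or $2t$ to $sq+s^3\zeta$. Three steps later, each of their descendants is the sum of
$$t^3(sq+t-1-s-s^2)+\zeta=1.312-1.178i+\zeta$$
and a nonnegative combination of $t,t^2,t^3,t^4$. These powers have negative imaginary part, so the sum has imaginary part less than $-0.76$.

For (4), the successor $q+t+s^2\zeta$ has real part greater than $3$. The remaining one is $q-t+s^2\zeta$. Two of its successors have imaginary part greater than $0.9$, and the third is $1.746+0.663i+s\zeta$. The successors of this last point are $1.312+0.822i+\zeta$, whose imaginary part exceeds $0.8$, and its translates by $t$ and $2t$, whose real parts exceed $2.79$.

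For (5), the real part of $q+3s^2$ is $2.748$.
\end{proof}

\subsection{The parameters $s_n$}

\begin{proof}[Proof of Proposition~\ref{proposition:counterexample}]
At $s=s_n$ we have $z_4=\beta-s^{n-3}q$. Starting from $-t$, Lemma~\ref{lemma:forced} forces the digits of $B_n$ one after another, until we reach the cycle $q\to sq\to q$, where they are forced as well. So $B_n$ is the {\em only} power series with coefficients in $\{0,\pm1\}$ and constant term $1$ that vanishes at $s_n$. In particular the $s_n$ are distinct.

Fix a large $n$. As $k\to\infty$, the functions $B_n(z)+3z^{n+2k}$ have zeros converging to $s_n$. At such a zero $s$, with $k$ large, the first $n-1$ digits are still forced, and they lead from $-t$ to $q+3s^{2k}$. By (3), (4) and (5) of the lemma this point is not in $X$. Hence $s\notin\M$, and $s_n\in\partial\M$.

Now let $s=s_n$, and let $\omega=(+,-,-,-,+,\dots,+)$ be the block of the first $n$ coefficients of $B_n$. By the uniqueness of $B_n$, two distinct addresses of one point have the form
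\begin{equation}\label{equation:pairs}
v\,\omega\,(+,*,+,*,\dots)\quad\text{and}\quad v\,(-\omega)\,(-,*,-,*,\dots),
\end{equation}
where $v$ is a finite block and corresponding stars are equal. Conversely, any two such sequences have the same value. Put $\xi=(+,-,+,-,\dots)$. The point $p$ with address $\omega\xi$ is $-s^{n+1}q$, and it lies in $f\Lambda\cap g\Lambda$.

Let $\mathcal A$ consist of the sequences that begin with $-$, together with the sequences $\omega\eta$ with $\eta>\xi$ lexicographically. Let $\mathcal B$ consist of all remaining sequences except $\omega\xi$. Each of these sets becomes compact when $\omega\xi$ is added. We claim that no pair \eqref{equation:pairs} has one member in $\mathcal A$ and the other in $\mathcal B$.

If $v$ is empty, neither member is in $\mathcal B$. Otherwise both members of such a pair begin with $+$, so the one in $\mathcal A$ begins with $\omega+$. The block $\pm\omega$ opens with a sign change followed by a run of length exactly three. In $\omega+$, the only sign change after the first is followed by a longer run. Hence $v=\omega v'$ for some block $v'$. The two members continue after $\omega v'$ with $(+,-,-)$ and $(-,+,+)$, and no shift of $\xi$ lies lexicographically between such sequences. So they are on the same side of $\omega\xi$. This proves the claim.

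It follows that the values of $\mathcal A$ and of $\mathcal B$ partition $\Lambda-\{p\}$ into two relatively closed sets. Both meet $\partial K$: a leftmost point of $\Lambda$ has an address beginning with $-$, and a rightmost point has one beginning with $(+,+)$. So $\partial K-\{p\}$ is disconnected, and $u^{-1}(p)$ has at least two elements. The same holds for $-p\ne p$. Thus $D_f\cap D_g$ has at least four points, whereas $J_f\cap J_g$ has two.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{theorem:separation}}\label{section:appendix}

The theorem is Kewarth's, and we claim no novelty for it. The thickened attractors used below come from \cite{Bandt,CKW}.

\begin{lemma}[Strips]\label{lemma:strip}
Let $N\subset\C$ be compact, path connected and disjoint from $N+v$. Let $\gamma$ be a path in $N$ from a point where $\im(z/v)$ is least on $N$ to a point where it is greatest. Then every point of $N$ is within $|v|$ of $\gamma$.
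\end{lemma}
\begin{proof}
We may take $v=1$. The path $\gamma$ separates the two ends of the smallest closed horizontal strip containing $N$. The connected set $N+1$ misses $\gamma$, and so does the ray going right from its rightmost point. Thus $N+1$ is on the right of $\gamma$, and similarly $N-1$ is on the left. For $z\in N$, the segment from $z-1$ to $z+1$ must therefore meet $\gamma$.
\end{proof}

\begin{lemma}[Extreme points]\label{lemma:extreme}
Suppose $s$ is non-real, $|s|\le1/\sqrt2$ and $s\ne\pm i/\sqrt2$. For $e\ne0$, any point that maximizes $\im(z/e)$ on $\Lambda$ has a unique address.
\end{lemma}
\begin{proof}
The $j$th term of an address must be the sign of $\im(s^j/e)$ whenever this number is nonzero. If it vanishes for more than one $j$, then these $j$ form an arithmetic progression with difference $k\ge2$, where $s^k$ is real. The hypotheses give $|s|^k<1/2$, so different choices of the remaining signs give different sums.
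\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:separation}]
If $s=\pm i/\sqrt2$, put $t=1/s$. Then $s^{-n}(w(0)-w'(0))$ has the form $2t^k(\pm1+ta)$ with $k\ge1$ and $a\in\Z[t]$. This is a nonzero element of the lattice $\Z[t]$, since $t$ is not a unit. So we may assume that Lemma~\ref{lemma:extreme} applies.

Suppose the theorem fails. Then there are pairs of distinct words $w_k,w_k'$ of length $n_k$, and parameters $s_k\notin\M$ converging to $s$, such that
$$v_k:=s_k^{-n_k}\bigl(w_k(0)-w_k'(0)\bigr)\to0,$$
where the words act with parameter $s_k$. Let $\Lambda_k$ be the attractor for $s_k$ and put $\delta_k=\dist(f\Lambda_k,g\Lambda_k)$. Then $\delta_k>0$ and $\delta_k\to0$.

By induction on $j$, any two points of $\Lambda_k$ are joined by a finite chain in $\Lambda_k$ with steps at most $\max(\delta_k,|s_k|^j\diam\Lambda_k)$. So there are chains with steps at most $\delta_k$. Let $\rho_k=\delta_k/(1+|s_k|)$, let $N_k(w)$ be the closed $\rho_k$-neighborhood of $w\Lambda_k$, and write $N_k$ when $w$ is empty. These sets are path connected, since $\delta_k<2\rho_k$. The sets $fN_k$ and $gN_k$ are disjoint subsets of $N_k$, since $2|s_k|\rho_k<\delta_k$. Hence $w_kN_k$ and $w_k'N_k$ are disjoint, so $N_k$ misses $N_k+v_k$. As $gN_k\subset N_k$, it also misses $N_k+v_k/s_k$.

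Choose an address $\epsilon^{(k)}$ of a point maximizing $\im(z/v_k)$ on $\Lambda_k$. Its shift is an address of a point maximizing $\im(s_kz/v_k)$. Pass to a subsequence along which $\epsilon^{(k)}\to\epsilon$ and $v_k/|v_k|\to e$. Let $p,p'\in\Lambda$ be the points whose addresses are $\epsilon$ and its shift. By Lemma~\ref{lemma:extreme} the points $\pm p,\pm p'$ have unique addresses. They are distinct. For otherwise $\epsilon$ is constant or alternating, and then all powers of $s$, or all powers of $-s$, lie in a closed half plane bounded by a line through $0$. This is impossible for non-real $s$.

Let $a,a'$ be words of the same large length with $p\in a\Lambda$ and $p'\in a'\Lambda$. For large $k$ the four path connected sets
$$T_\pm=\pm N_k(a),\qquad T'_\pm=\pm N_k(a')$$
are disjoint. By uniqueness of addresses, they contain all points of $N_k$ within some fixed distance of $\pm p$ and $\pm p'$ respectively. Furthermore $T_\pm$ contain points at which $\im(z/v_k)$ attains its two extreme values on $N_k$, and $T'_\pm$ do the same for $\im(s_kz/v_k)$.

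Any path in $N_k$ from $T_-$ to $T_+$ can be extended inside these two sets so as to join the extreme points. For large $k$, Lemma~\ref{lemma:strip} then shows that the original path meets both $T'_-$ and $T'_+$. In the same way, any path from $T'_-$ to $T'_+$ meets $T_-$ and $T_+$. Now take a path from $T_-$ to $T_+$ which meets them only at its ends. It has a subpath that joins $T'_-$ to $T'_+$ and misses $T_\pm$. This contradiction proves the theorem.
\end{proof}

\end{document}
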